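\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\II}{\mathrm{I}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\D}{\,\mathrm{d}}
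\newcommand{\E}{\mathrm{e}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta_\varepsilon}
\newcommand{\mm}{\mathfrak{m}_\varepsilon}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\vphi}{\varphi}
\newcommand{\rrho}{\overline{\rho}}
\newcommand{\half}{\frac12}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\title[Stochastic Volterra systems without uniqueness]{Large and moderate deviations for stochastic Volterra systems without uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove pathwise large and moderate deviations principles for arbitrary weak solutions of multidimensional stochastic Volterra equations. Neither pathwise uniqueness nor uniqueness in law is required, and the kernel only has to generate a continuous Gaussian process. This extends the theorems of Jacquier and Pannier, and covers elliptic coefficients that are merely continuous as well as coefficients that degenerate on the boundary of a convex set. In particular we obtain the small-time and tail principles for the rough Heston model, where pathwise uniqueness is now known to fail. For rough power-type models started near zero, we find a necessary and sufficient condition for the large deviations principle and show that an entrance cost may appear in the rate function.
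\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

We study the small-noise behaviour of the stochastic Volterra equation (SVE)
\begin{equation}\label{eq:SVE}
X^\ep_t=g_\ep(t)+\int_0^tK(t,s)b_\ep(s,X^\ep_s)\D s+\vt\int_0^tK(t,s)\sigma_\ep(s,X^\ep_s)\D W_s,\qquad t\in[0,T],
\end{equation}
where $W$ is a Brownian motion, the kernel $K$ may be singular, and $\vt>0$ tends to zero with~$\ep$. Much of the interest in these equations comes from rough volatility~\cite{GJR18}. A central example is the rough Heston model~\cite{ALP19,ER19}, which combines the kernel $(t-s)^{H-1/2}$, $H\in(0,\half)$, with a square-root diffusion coefficient.

Recall that $\{X^\ep\}_{\ep>0}$ satisfies a large deviations principle (LDP) with speed $\vt^{-2}$ and rate function $I$ if $I$ has compact level sets and, for every Borel set $B$,
\[
-\inf_{B^\circ}I\le\liminf_{\ep\downarrow0}\vt^2\log\bP(X^\ep\in B)\le\limsup_{\ep\downarrow0}\vt^2\log\bP(X^\ep\in B)\le-\inf_{\overline B}I.
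\]
A moderate deviations principle (MDP) is an LDP with speed $h_\ep^2$ for $(X^\ep-\overline X)/(\vt h_\ep)$, where $\overline X$ is the deterministic limit, $h_\ep\to\infty$ and $\vt h_\ep\to0$.

For SVEs with Lipschitz coefficients, the LDP is due to Nualart and Rovira~\cite{NR00} for regular kernels and to Zhang~\cite{Zhang08} for singular ones, and an MDP for regular kernels appears in~\cite{LWYZ17}. Jacquier and Pannier~\cite{JP22} treated singular kernels and non-Lipschitz coefficients by the weak convergence approach~\cite{BD98,BD19,DE97}, and McKean--Vlasov versions followed in~\cite{LHG24}. Theorems~3.11, 3.20 and~3.29 of~\cite{JP22} are the most general results for~\eqref{eq:SVE} that we know of. They require pathwise uniqueness for~\eqref{eq:SVE}. The LDP also requires that every path of finite cost can be approximated by paths which are the only solution of their limiting control equation.

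Both requirements are real restrictions. Pathwise uniqueness holds for the fractional kernel and the coefficient $y^\beta$ when $\beta>1/(2H+1)$~\cite{MS15}. However, Neuman~\cite{Neu26} and Huber~\cite{Hub26a} recently showed that it fails for rough Heston, and by~\cite{XZ26,Hub26b} it fails whenever $\beta<1/(2H+1)$, unless the solution is identically zero. The rough Heston results of~\cite{JP22} were stated conditionally on pathwise uniqueness, and so apply to no non-trivial parameters. What remains for this model are results on marginals, obtained from the affine transform~\cite{FGS21}. The second requirement fails under the tail rescaling, because the zero path then solves every limiting equation.

Our results hold for any family of weak solutions, and are as follows.
\begin{enumerate}[(1)]
\item The LDP and the MDP of~\cite{JP22} remain true without pathwise uniqueness, and for every kernel that generates a continuous Gaussian process (Theorems~\ref{thm:LDP}(i) and~\ref{thm:MDP}). The MDP needs no growth condition and no H\"older continuity of $\sigma$.
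\item The requirement on the limiting equation can be replaced by a pointwise condition on the coefficients (Theorem~\ref{thm:LDP}(ii)). It is met by continuous elliptic coefficients, and by affine Volterra processes whose covariance is non-degenerate at the starting point.
\item For the rough Heston model and its analogues with any power $\beta\in(0,1)$, let $\mm$ be the sum of the initial variance and the drift at zero. An LDP holds if and only if $\cc=-\lim\vt^2\log\mm$ exists, and the rate function is then the usual one plus $\cc$ on every path with non-zero variance (Theorem~\ref{thm:boundary}). The small-time and tail rescalings both have $\cc=0$.
\end{enumerate}
The third result shows that the limiting coefficients need not determine the rate function, so some condition beyond convergence of the coefficients is unavoidable.

For It\^o diffusions, LDPs with merely continuous coefficients are classical in the elliptic case~\cite{FW84}. Degenerate cases were studied by Puhalskii~\cite{Puh04}, and positive diffusions in~\cite{BC11,CF14,CDD15,DRYZ04}. Our method also has classical roots. For the upper bound we condition on the rare event and extract a control from the conditioned measure, following F\"ollmer~\cite{Fol85} and L\'eonard~\cite{Leo12}. For the lower bound we tilt the measure by a control in feedback form, as is customary for diffusions. Both operations take place on the space that carries the given solution, so no solution map is needed. Pushing a path away from the boundary is an idea from~\cite{DRYZ04,JP22}. Our estimate on the probability of leaving zero is close to one of Huber~\cite{Hub26b}, as we explain in Appendix~\ref{app:boundary}.

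Section~\ref{sec:framework} sets out the hypotheses. Section~\ref{sec:main} contains the general LDP and MDP, and Section~\ref{sec:rvol} deals with rough volatility. The technical proofs are in the two appendices.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{General framework}\label{sec:framework}

\subsection{Notations}
Let $\bT:=[0,T]$, and let $\cW^d$ be the space of continuous maps $\bT\to\bR^d$ with the uniform norm $\norm\cdot_\bT$. For a closed set $E\subset\bR^d$, $\cW_E$ is the subset of $E$-valued paths. We write $\norm\cdot_2$ for the norm of $L^2=L^2(\bT)$ and put $\cS_N:=\{v\in L^2(\bT;\bR^m):\norm v_2^2\le N\}$. Symmetric matrices are ordered as quadratic forms. The Riemann--Liouville integral and derivative of order $\alpha$ are $\II^\alpha$ and $\DD^\alpha$, and $\II^0$ is the identity. We set $\inf\emptyset=\infty$, $\log0=-\infty$ and $\infty\cdot0=0$.

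Constants $C$ may change from line to line but never depend on $\ep$. Estimates are meant for small $\ep$, and all results remain valid when $\ep$ runs through a sequence.

\subsection{Framework}

\begin{assumption}\label{ass:K}
The kernel $K:\bT^2\to\bR^{d\times n}$ is Borel, $K(t,s)=0$ for $s>t$, and $K(t,\cdot)\in L^2$ for all $t$. For each entry $k$ of $K$ and a Brownian motion $B$, the Gaussian process $\widehat B_t:=\int_0^tk(t,s)\D B_s$ has a continuous version.
\end{assumption}

This assumption is necessary for~\eqref{eq:SVE} to have continuous solutions for all constant coefficients. By Dudley's criterion it holds if $\norm{K(t,\cdot)-K(s,\cdot)}_2=O(|\log|t-s||^{-p})$ as $|t-s|\to0$, for some $p>\half$. Kernels this rough have been considered for Gaussian volatility models in~\cite{Gul21}. The two classes in~\cite[Assumptions~2.3 and~3.25]{JP22} satisfy a H\"older bound on this norm, the second one by duality.

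Almost sure convergence of Gaussian variables implies convergence in mean square, so $t\mapsto K(t,\cdot)$ is continuous in $L^2$. Consequently the operator
\[
\KK f(t):=\int_0^tK(t,s)f_s\D s
\]
sends weakly convergent sequences of $L^2$ to convergent sequences of $\cW^d$.

Fix a closed set $E\subset\bR^d$. Let $g_\ep\in\cW^d$, and let $b_\ep:\bT\times E\to\bR^n$ and $\sigma_\ep:\bT\times E\to\bR^{n\times m}$ be Borel and bounded on bounded sets.

\begin{definition}
A \emph{weak solution} of~\eqref{eq:SVE} is a continuous adapted $E$-valued process $X^\ep$, on a filtered probability space with the usual conditions and an $m$-dimensional Brownian motion $W$, such that~\eqref{eq:SVE} holds almost surely for each $t$.
\end{definition}

The space may depend on $\ep$, and the filtration need not be Brownian. From now on $\{X^\ep\}_{\ep>0}$ is an arbitrary family of weak solutions. We use three hypotheses.
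\begin{enumerate}
\item[\textbf{A1.}] $g_\ep$ converges to $g$ in $\cW^d$.
\item[\textbf{A2.}] For every $R$, $\limsup_{\ep\downarrow0}\sup_{t\in\bT,|x|\le R}(|b_\ep|+|\sigma_\ep|)(t,x)<\infty$. For every $t$, the pair $(b_\ep,\sigma_\ep)(t,\cdot)$ converges to $(b,\sigma)(t,\cdot)$ uniformly on bounded sets. On each bounded set, $(b,\sigma)(t,\cdot)$ has a modulus of continuity independent of $t$.
\item[\textbf{A3.}] For every $N$ there is $R_N$ such that, for all $\tau\in\bT$ and $v\in\cS_N$, every continuous $E$-valued solution on $[0,\tau]$ of the limiting equation
\begin{equation}\label{eq:limit}
\phi=g+\KK\big(b(\cdot,\phi)+\sigma(\cdot,\phi)v\big)
\end{equation}
is bounded by $R_N$.
\end{enumerate}
We write $\cG^0_v$ for the set of solutions of~\eqref{eq:limit} in $\cW_E$, and $a:=\sigma\sigma^\top$.

\begin{remark}\label{rem:gronwall}
Suppose that $z\ge0$ is bounded and $z_t\le c_1+c_2\int_0^t|K(t,s)|^2z_s\D s$ on $[0,\tau]$. The continuous functions $t\mapsto\int_0^t|K(t,s)|^2\E^{-\lambda(t-s)}\D s$ decrease to zero as $\lambda\uparrow\infty$. By Dini's theorem they are at most $1/(2c_2)$ for some $\lambda$, and then $z_t\le2c_1\E^{\lambda t}$.

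With the Cauchy--Schwarz inequality, this shows that \textbf{A3} holds under linear growth, and that $\cG^0_v$ has at most one element if $b$ and $\sigma$ are locally Lipschitz, uniformly in $t$. Applying the bound twice gives \textbf{A3} also when some coordinates form an autonomous subsystem of linear growth, and the other coefficients grow linearly up to a locally bounded function of that subsystem. These are the two alternatives of hypothesis \textbf{H3} in~\cite{JP22}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Large and moderate deviations}\label{sec:main}

We begin with two bounds that hold under the hypotheses above. We then give conditions under which they match, and deduce the MDP.

\subsection{Feedback controls: the general bounds}
The candidate rate function is
\begin{equation}\label{eq:I}
I(\phi):=\inf\Big\{\half\norm v_2^2:\ v\in L^2,\ \phi\in\cG^0_v\Big\}.
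\end{equation}

\begin{definition}
A \emph{feedback} is a Borel map $u:\bT\times E\to\bR^m$, continuous in $x$, such that $|u(t,x)|\le\overline u_t$ for some $\overline u\in L^2$. It \emph{selects} $\phi$ if $\phi$ is the one and only solution $\psi\in\cW_E$ of
\begin{equation}\label{eq:closed}
\psi=g+\KK\big(b(\cdot,\psi)+\sigma(\cdot,\psi)u(\cdot,\psi)\big).
\end{equation}
We set $J(\phi):=\inf\{\half\norm{u(\cdot,\phi)}_2^2:u\text{ selects }\phi\}$, so that $J\ge I$.
\end{definition}

\begin{theorem}\label{thm:bounds}
Under Assumption~\ref{ass:K} and \textbf{A1--A3}, $I$ has compact level sets, and the infimum in~\eqref{eq:I} is attained when finite. For all closed $F$ and open $O$ in $\cW^d$,
\[
\limsup_{\ep\downarrow0}\vt^2\log\bP(X^\ep\in F)\le-\inf_FI,\qquad
\liminf_{\ep\downarrow0}\vt^2\log\bP(X^\ep\in O)\ge-\inf_OJ.
\]
\end{theorem}

\subsection{Large deviations}
The next assumption allows $a$ to degenerate, provided that ellipticity is recovered fast enough on moving towards the curve $g$.

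\begin{assumption}\label{ass:convex}
The set $E$ is convex, $g\in\cW_E$, and there is $\gamma\in[0,1)$ with the following property. For each $R$ there is $C_R$ such that, for all $t\in\bT$, $x\in E$ with $|x|\le R$, and $\lambda\in(0,\half]$, the point $x^\lambda:=(1-\lambda)x+\lambda g(t)$ satisfies
\begin{gather*}
a(t,x^\lambda)\ge C_R^{-1}\lambda^{2\gamma}\Id,\qquad a(t,x)\le\big(1+e_\lambda(t,x)\big)a(t,x^\lambda),\\
|b(t,x^\lambda)-b(t,x)|\le\lambda^\gamma e_\lambda(t,x).
\end{gather*}
Here $0\le e_\lambda\le C_R$, and $e_\lambda(t,x)\to0$ as $\lambda\downarrow0$ for each $(t,x)$.
\end{assumption}

\begin{example}\label{ex:convex}
Assumption~\ref{ass:convex} holds in the following cases, all conditions being uniform in $t$.
\begin{itemize}
\item $E=\bR^d$ and $a^{-1}$ is locally bounded. Take $\gamma=0$. No regularity beyond the continuity in \textbf{A2} is needed.
\item $E$ is convex, $g\in\cW_E$, $a(t,\cdot)$ is concave, $a(t,g(t))\ge c\,\Id$ for some $c>0$, and $b$ is locally H\"older of some order greater than $\half$. Take $\gamma=\half$ and use $a(t,x^\lambda)\ge(1-\lambda)a(t,x)+\lambda c\,\Id$. This covers the affine Volterra processes of~\cite{ALP19} with non-degenerate initial covariance, and the Jacobi coefficient $a(x)=x(1-x)$ on $[0,1]$.
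\item $E=\bR_+^d$, $\sigma(x)=\mathrm{diag}(x_1^{\beta_1},\dots,x_d^{\beta_d})$ with $\beta_i\in(0,1)$, $b$ is locally Lipschitz, and $g$ has strictly positive coordinates. Take $\gamma=\max_i\beta_i$.
\end{itemize}
\end{example}

\begin{theorem}[Large deviations]\label{thm:LDP}
Let Assumption~\ref{ass:K} and \textbf{A1--A3} hold, together with one of the following conditions:
\begin{enumerate}[(i)]
\item every $\phi$ with $I(\phi)<\infty$ is the uniform limit of paths $\phi^j$ such that $\cG^0_{v^j}=\{\phi^j\}$ for some controls with $\limsup_j\half\norm{v^j}_2^2\le I(\phi)$;
\item Assumption~\ref{ass:convex} holds.
\end{enumerate}
Then every family of weak solutions of~\eqref{eq:SVE} satisfies the LDP in $\cW^d$ with speed $\vt^{-2}$ and rate function $I$.
\end{theorem}

\begin{remark}\label{rem:compare}
Condition (i) follows from~\cite[Assumption~3.3]{JP22}. Thus case (i) contains the LDP in~\cite[Theorems~3.11 and~3.29]{JP22}, with pathwise uniqueness and the moment conditions on the controlled equation removed. In this comparison we read the convergence of the coefficients in~\cite{JP22} as locally uniform, which is how it is used there. We also take the auxiliary growth functions of that paper to be locally bounded, as they are in all its examples. In case (ii), no uniqueness is assumed for either~\eqref{eq:SVE} or~\eqref{eq:limit}.
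\end{remark}

\subsubsection{Technical preliminary results}
The proofs use four lemmas, established in Appendix~\ref{app:LDP}. The hypotheses of Theorem~\ref{thm:bounds} are in force.

\begin{lemma}[Stochastic convolutions]\label{lem:noise}
Let $k$ be a scalar kernel satisfying Assumption~\ref{ass:K} and $M$ a continuous martingale with $\mathrm d\langle M\rangle_t\le\mathrm dt$. Then $V_t:=\int_0^tk(t,s)\D M_s$ has a continuous version, and $\bE\norm V_\bT\le L\,\bE\norm{\widehat B}_\bT$ for a universal constant $L$.

If $k(t,s)=(t-s)^{H-1/2}/\Gamma(H+\half)$ for $s<t$, and $0<H'<H\le\half$, then also
\[
\bE\sup_{t\le s}|V_t|\le Cs^H,\qquad\bP\big([V]_{H'}>x\big)\le C\E^{-x^2/C},
\]
for all $s\in\bT$ and $x>0$. Here $[\cdot]_{H'}$ is the H\"older seminorm and $C$ does not depend on $M$.
\end{lemma}

For $x\in\cW_E$ and $u\in L^2$, put $\tau_R(x):=\inf\{t:|x_t|\ge R\}\wedge T$ and define the residual
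\[
\Delta_{\ep,R}(x,u):=\sup_{t\le\tau_R(x)}\big|x_t-g_\ep(t)-\KK\big(b_\ep(\cdot,x)+\sigma_\ep(\cdot,x)u\big)(t)\big|.
\]
We say that $\bQ\ll\bP$ \emph{has control} $u$ if $u$ is progressively measurable, $\norm u_2<\infty$ $\bQ$-almost surely, and $W-\vt^{-1}\int_0^\cdot u_s\D s$ is a $\bQ$-Brownian motion.

\begin{lemma}[Residual]\label{lem:residual}
If $\bQ$ has control $u$, then $\bE^\bQ\Delta_{\ep,R}(X^\ep,u)\le C\vt$, where $C$ depends on $R$ but not on $\bQ$.
\end{lemma}

\begin{lemma}[Compactness]\label{lem:compact}
Let $R>R_N$, $\ep_j\to0$, $x^j\in\cW_E$ and $u^j\in\cS_N$, and suppose that $\Delta_{\ep_j,R}(x^j,u^j)\to0$. Along a subsequence, $u^j$ converges weakly to some $v$ and $x^j$ converges uniformly to an element of $\cG^0_v$.
\end{lemma}

\begin{lemma}[Conditioning]\label{lem:cond}
If $\bP(A)>0$, then $\bQ:=\bP(\cdot\,|A)$ has a control $u$. For every stopping time $\tau\le T$ and every $A'\in\cF_\tau$ containing $A$,
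\[
\half\bE^\bQ\int_\tau^T|u_t|^2\D t\le\vt^2\log\frac{\bP(A')}{\bP(A)}.
\]
In particular $\half\bE^\bQ\norm u_2^2\le-\vt^2\log\bP(A)$.
\end{lemma}

We also use a standard consequence of Jensen's inequality and the bound $x\log x\ge-1$. With $\Ent(\bQ|\bP):=\bE^\bQ\log(\mathrm d\bQ/\mathrm d\bP)$,
\begin{equation}\label{eq:entropy}
\log\bP(A)\ge\log\bQ(A)-\frac{\Ent(\bQ|\bP)+1}{\bQ(A)}\qquad\text{whenever }\bQ(A)>0.
\end{equation}

\subsubsection{Proof of Theorem~\ref{thm:bounds}}
\emph{Level sets.} If $I(\phi^j)\le N$, choose $v^j$ with $\phi^j\in\cG^0_{v^j}$ and $\half\norm{v^j}_2^2\le N+1/j$. Apply Lemma~\ref{lem:compact} to the constant family $(g,b,\sigma)$. A subsequence converges to some $\phi\in\cG^0_v$ with $\half\norm v_2^2\le N$. Hence the level sets are compact, and the choice $\phi^j=\phi$, $N=I(\phi)$ shows that the infimum is attained.

\emph{Upper bound.} We may assume that $\ell:=\liminf-\vt^2\log\bP(X^\ep\in F)$ is finite, and reached along a sequence $\ep_j$. Let $\bQ_j:=\bP(\cdot\,|X^{\ep_j}\in F)$, with control $u^j$. Fix $\ell'>\ell$ and $R>R_{2\ell'}$. Lemma~\ref{lem:cond} and Markov's inequality give
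\[
\liminf_j\bQ_j\big(\tfrac12\norm{u^j}_2^2\le\ell'\big)\ge1-\ell/\ell'>0.
\]
By Lemma~\ref{lem:residual}, $\Delta_{\ep_j,R}(X^{\ep_j},u^j)\le\vartheta_{\ep_j}^{1/2}$ with $\bQ_j$-probability tending to one. For large $j$ we can therefore pick an outcome at which both inequalities hold and $X^{\ep_j}\in F$. Lemma~\ref{lem:compact}, applied to these outcomes, yields $\phi\in F$ with $I(\phi)\le\ell'$. Now let $\ell'\downarrow\ell$.

\emph{Lower bound.} Let $u$ select $\phi\in O$. The process $u^\ep_t:=u(t,X^\ep_t)$ lies in $\cS_N$ with $N:=\norm{\overline u}_2^2$. By the theorems of Novikov and Girsanov, the density
\begin{equation}\label{eq:density}
\frac{\mathrm d\bQ^\ep}{\mathrm d\bP}:=\exp\Big(\frac1\vt\int_0^Tu^\ep_t\cdot\mathrm dW_t-\frac{\norm{u^\ep}_2^2}{2\vt^2}\Big)
\end{equation}
defines a probability with control $u^\ep$, and $\vt^2\Ent(\bQ^\ep|\bP)=\half\bE^{\bQ^\ep}\norm{u^\ep}_2^2$.

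We claim that $X^\ep\to\phi$ in $\bQ^\ep$-probability. If not, fix $R>R_N$. Lemma~\ref{lem:residual} gives $\eta>0$, $\ep_j\to0$ and paths $x^j$ with $\norm{x^j-\phi}_\bT\ge\eta$ and $\Delta_{\ep_j,R}(x^j,u(\cdot,x^j))\to0$. By Lemma~\ref{lem:compact}, a subsequence converges to some $\psi\in\cG^0_v$, and $v=u(\cdot,\psi)$ by dominated convergence. Then $\psi\ne\phi$ solves~\eqref{eq:closed}, a contradiction.

The map $x\mapsto\norm{u(\cdot,x)}_2^2$ is bounded and continuous on $\cW_E$. Thus $\bQ^\ep(X^\ep\in O)\to1$ and $\vt^2\Ent(\bQ^\ep|\bP)\to\half\norm{u(\cdot,\phi)}_2^2$. Inequality~\eqref{eq:entropy} finishes the proof.\qed

\subsubsection{Proof of Theorem~\ref{thm:LDP}}
By Theorem~\ref{thm:bounds}, it suffices to prove that
\begin{equation}\label{eq:dense}
\text{if }I(\phi)<\infty,\text{ there are }\phi^j\to\phi\text{ with }\limsup_jJ(\phi^j)\le I(\phi).
\end{equation}
Under (i), the feedback $u(t,x):=v^j_t$ selects $\phi^j$, and~\eqref{eq:dense} follows. Under (ii), let $\phi\in\cG^0_v$ and write $f:=b(\cdot,\phi)+\sigma(\cdot,\phi)v$, so that $\phi=g+\KK f$. Where $a$ is invertible put $\sigma^\dagger:=\sigma^\top a^{-1}$. Then $\sigma\sigma^\dagger=\Id$ and $|\sigma^\dagger z|=|a^{-1/2}z|$.

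\emph{Step 1: if $a(t,\phi_t)\ge c\,\Id$ on $\bT$ for some $c>0$, then $J(\phi)\le\half\norm v_2^2$.} By \textbf{A2} there is $r>0$ such that $a(t,x)\ge\frac c2\Id$ for $|x-\phi_t|\le2r$. Let $\chi:\bR^d\to[0,1]$ be continuous, equal to one on $\{|z|\le r\}$ and to zero on $\{|z|\ge2r\}$. Then
\[
u(t,x):=v_t+\chi(x-\phi_t)\,\sigma^\dagger(t,x)\big[f_t-b(t,x)-\sigma(t,x)v_t\big]
\]
is a feedback with $u(\cdot,\phi)=v$, and $b(t,x)+\sigma(t,x)u(t,x)=f_t$ when $|x-\phi_t|\le r$. Any solution $\psi$ of~\eqref{eq:closed} starts at $\phi_0$. It equals $g+\KK f=\phi$ up to and including the first time at which $|\psi-\phi|=r$. There is therefore no such time, and $u$ selects $\phi$.

\emph{Step 2: the general case.} The path $\phi^\lambda:=(1-\lambda)\phi+\lambda g=g+\KK((1-\lambda)f)$ lies in $\cW_E$, and $a$ is uniformly elliptic along it. It belongs to $\cG^0_{v^\lambda}$, where
\[
v^\lambda_t:=\sigma^\dagger(t,\phi^\lambda_t)\big[(1-\lambda)\sigma(t,\phi_t)v_t+b(t,\phi_t)-b(t,\phi^\lambda_t)-\lambda b(t,\phi_t)\big].
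\]
Write $e_\lambda=e_\lambda(t,\phi_t)$. By Assumption~\ref{ass:convex}, $a(t,\phi^\lambda_t)^{-1/2}\sigma(t,\phi_t)$ has operator norm at most $(1+e_\lambda)^{1/2}$, and
\[
|v^\lambda_t|\le(1+e_\lambda)^{1/2}|v_t|+C\big(e_\lambda+\lambda^{1-\gamma}\big).
\]
The right-hand side is at most $C(1+|v_t|)$ and tends to $|v_t|$. Step~1 and the reverse Fatou lemma give $\limsup_{\lambda\downarrow0}J(\phi^\lambda)\le\half\norm v_2^2$. Taking $v$ optimal proves~\eqref{eq:dense}.\qed

\subsection{Moderate deviations}
Since \textbf{A3} concerns only the limiting coefficients, the MDP is a special case of the LDP. Let $h_\ep\to\infty$ with $l_\ep:=\vt h_\ep\to0$.

\begin{theorem}[Moderate deviations]\label{thm:MDP}
Let Assumption~\ref{ass:K} and \textbf{A1--A2} hold, and let $\overline X\in\cG^0_0$ take values in the interior of $E$. Suppose that, for some small $r>0$,
\begin{enumerate}[(i)]
\item for every $t$, $b(t,\cdot)$ is differentiable at $\overline X_t$, and $|b(t,\overline X_t+z)-b(t,\overline X_t)|\le C|z|$ for $|z|\le r$, with $C$ independent of $t$;
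\item $\norm{g_\ep-g}_\bT+\sup_{t\in\bT,|z|\le r}|b_\ep-b|(t,\overline X_t+z)=o(l_\ep)$.
\end{enumerate}
Then, for every family of weak solutions, $(X^\ep-\overline X)/l_\ep$ satisfies the LDP in $\cW^d$ with speed $h_\ep^2$ and rate function
\[
\Lambda(\psi):=\inf\Big\{\half\norm v_2^2:\ \psi=\KK\big(\nabla b(\cdot,\overline X)\psi+\sigma(\cdot,\overline X)v\big)\Big\}.
\]
\end{theorem}

\begin{proof}
The process $(X^\ep-\overline X)/l_\ep$ is a weak solution of an equation of the form~\eqref{eq:SVE} on $\bR^d$. Its input is $(g_\ep-g)/l_\ep$, its noise intensity is $1/h_\ep$, and its coefficients are
\[
\widetilde b_\ep(t,z):=\frac{b_\ep(t,\overline X_t+l_\ep z)-b(t,\overline X_t)}{l_\ep},\qquad\widetilde\sigma_\ep(t,z):=\sigma_\ep(t,\overline X_t+l_\ep z),
\]
both set to zero when $\overline X_t+l_\ep z\notin E$. For fixed $R$ we have $l_\ep R\le r$ when $\ep$ is small. Hence the new equation satisfies \textbf{A1--A2}, with limiting input zero and limiting coefficients $\nabla b(t,\overline X_t)z$ and $\sigma(t,\overline X_t)$. These are globally Lipschitz in $z$. Remark~\ref{rem:gronwall} gives \textbf{A3} and uniqueness for the limiting equation, so Theorem~\ref{thm:LDP}(i) applies.
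\end{proof}

With the conventions of Remark~\ref{rem:compare}, this contains~\cite[Theorem~3.20]{JP22}. It dispenses with pathwise uniqueness, the growth and moment conditions, the global Lipschitz condition on $b$ and the H\"older condition on $\sigma$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to rough volatility}\label{sec:rvol}

Fix $H\in(0,\half]$, $\beta\in(0,1)$, $\xi>0$ and $\rho\in(-1,1)$. Put $\alpha:=H+\half$, $\rrho:=\sqrt{1-\rho^2}$ and $k(t):=t^{\alpha-1}/\Gamma(\alpha)$. From here on $X^\ep$ stands for a log-price and $Y^\ep\ge0$ for its variance:
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
X^\ep_t&=-\mu_\ep\int_0^tY^\ep_s\D s+\vt\int_0^t\sqrt{Y^\ep_s}\,\big(\rho\D W_s+\rrho\D W^\perp_s\big),\\
Y^\ep_t&=y_\ep+\int_0^tk(t-s)(\iota_\ep-\kappa_\ep Y^\ep_s)\D s+\vt\xi\int_0^tk(t-s)(Y^\ep_s)^\beta\D W_s.
\end{aligned}
\right.
\end{equation}
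Here $(W,W^\perp)$ is a planar Brownian motion, and $(y_\ep,\iota_\ep,\kappa_\ep,\mu_\ep)$ converges in $\bR_+^4$ to $(y_0,\iota,\kappa,\mu)$. Weak solutions with values in $E:=\bR\times\bR_+$ exist by~\cite[Theorem~3.6]{ALP19}. The rough Heston model is the case $\beta=\half$, $H<\half$.

Assumption~\ref{ass:K} and \textbf{A1--A3} hold with $K=\mathrm{diag}(1,k)$. For a control $(v,w)$, the limiting equation is
\begin{equation}\label{eq:modellimit}
\phi_t=\int_0^t\big(-\mu\vphi_s+\sqrt{\vphi_s}(\rho v_s+\rrho w_s)\big)\D s,\qquad\vphi=y_0+\II^\alpha\big(\iota-\kappa\vphi+\xi\vphi^\beta v\big).
\end{equation}
The control is determined on $\{\vphi>0\}$ and has no effect on $\{\vphi=0\}$. Hence~\eqref{eq:I} becomes
\begin{equation}\label{eq:explicit}
\begin{gathered}
I(\phi,\vphi)=\half\int_{\{\vphi>0\}}(v_t^2+w_t^2)\D t,\\
v=\frac{\DD^\alpha(\vphi-y_0)-\iota+\kappa\vphi}{\xi\vphi^\beta},\qquad w=\frac1\rrho\Big(\frac{\dot\phi+\mu\vphi}{\sqrt\vphi}-\rho v\Big).
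\end{gathered}
\end{equation}
This formula applies if $\phi\in\II^1(L^2)$, $0\le\vphi\in y_0+\II^\alpha(L^2)$, and both $\dot\phi=0$ and $\DD^\alpha(\vphi-y_0)=\iota$ almost everywhere on $\{\vphi=0\}$. Otherwise $I=\infty$.

\subsection{Large deviations and the entrance cost}

\begin{theorem}\label{thm:boundary}
Let $\{(X^\ep,Y^\ep)\}_{\ep>0}$ be any family of weak solutions of~\eqref{eq:model}, and put $\mm:=y_\ep+\iota_\ep$. The family satisfies an LDP in $\cW^2$ with speed $\vt^{-2}$ if and only if
\[
\cc:=-\lim_{\ep\downarrow0}\vt^2\log\mm
\]
exists in $[0,\infty]$. The rate function is then
\[
I_\cc(\phi,\vphi):=I(\phi,\vphi)+\cc\,\one_{\{\vphi\not\equiv0\}}.
\]
In particular the LDP holds with rate function $I$ whenever $y_0+\iota>0$.
\end{theorem}

\begin{remark}
Take $\iota_\ep=0$ and $y_\ep=\exp(-\cc/\vt^2)$ with $\cc\in(0,\infty)$. The limiting coefficients are the same for all $\cc$, but the rate functions differ. Letting $\cc$ alternate between two values destroys the LDP. This happens even for $H=\beta=\half$, where pathwise uniqueness holds. Thus Theorem~\ref{thm:LDP} becomes false if (i) and (ii) are both dropped.
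\end{remark}

When $y_0=0$, we move a path off the boundary by delaying it and adding a small positive path. Fix $\nu$ and $H'\in(0,H)$ such that
\begin{equation}\label{eq:nu}
H<\nu(1-\beta)<\frac{4H}3,\qquad\frac{2\nu}{H'}\le\frac2{1-\beta}+\frac14.
\end{equation}
This is achieved by taking $\nu$ close to $H/(1-\beta)$ and $H'$ close to $H$. For $\delta\in(0,T/2)$ define
\[
q^\delta_t:=\begin{cases}\iota\one_{[0,\delta]}(t),&\text{if }\iota>0,\\[2pt]\delta\,\dfrac{\Gamma(\nu+1)}{\Gamma(\nu+1-\alpha)}\,t^{\nu-\alpha},&\text{if }\iota=0,\end{cases}\qquad p^\delta:=\II^\alpha q^\delta.
\]
Then $p^\delta>0$ on $(0,T]$, $\norm{p^\delta}_\bT\to0$ as $\delta\downarrow0$, and $p^\delta_t=\delta t^\nu$ when $\iota=0$.

\begin{lemma}\label{lem:shift}
Let $y_0=0$, and let $(\phi,\vphi)$ solve~\eqref{eq:modellimit} with $v=0$ on $\{\vphi=0\}$. Extend $\vphi$, $v$ and $f:=\iota-\kappa\vphi+\xi\vphi^\beta v$ by zero to negative times, and set
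\[
f^\delta:=f_{\cdot-\delta}+q^\delta,\qquad\vphi^\delta:=\II^\alpha f^\delta=\vphi_{\cdot-\delta}+p^\delta,\qquad v^\delta:=\frac{f^\delta-\iota+\kappa\vphi^\delta}{\xi(\vphi^\delta)^\beta}.
\]
Then $v^\delta\in L^2$, and $\norm{\vphi^\delta-\vphi}_\bT+\norm{v^\delta-v}_2\to0$ as $\delta\downarrow0$.
\end{lemma}

\begin{proof}
The uniform convergence is clear. Substituting the definitions gives
\[
v^\delta=\Big(\frac{\vphi_{\cdot-\delta}}{\vphi^\delta}\Big)^\beta v_{\cdot-\delta}+\frac{\kappa p^\delta+q^\delta\one_{\{\iota=0\}}}{\xi(\vphi^\delta)^\beta}.
\]
The ratio in the first term lies in $[0,1]$ and tends to one on $\{\vphi>0\}$. Since translations are continuous in $L^2$, this term tends to $v$. The second term lies between zero and
\[
C(p^\delta_t)^{1-\beta}+C\delta^{1-\beta}t^{\nu(1-\beta)-\alpha},
\]
which tends to zero in $L^2$ because $\nu(1-\beta)-\alpha>-\half$.
\end{proof}

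\begin{proof}[Proof of Theorem~\ref{thm:boundary}]
\emph{The case $y_0>0$.} We check Assumption~\ref{ass:convex}. The diffusion matrix is $\mathrm{diag}(\sqrt y,\xi y^\beta)$ times a constant invertible matrix, so $a(y)$ is comparable to $\mathrm{diag}(y,y^{2\beta})$. Since $y^\lambda\ge(y/2)\vee(\lambda y_0)$, the first inequality holds with $\gamma=\beta\vee\half$, and $a(y)\le Ca(y^\lambda)$. For $y>0$ the best constant here tends to one by continuity, while $a(0)=0$. The drift is Lipschitz. Hence Theorem~\ref{thm:LDP}(ii) applies.

\emph{The case $y_0=0<\iota$.} We check~\eqref{eq:dense}, using Lemma~\ref{lem:shift} with an optimal control $(v,w)$. Put $c_-:=\half\min_{[\delta,T]}\vphi^\delta>0$ and $c_+:=\norm{\vphi^\delta}_\bT+c_-$. With $\widehat y:=(y\vee c_-)\wedge c_+$, let
\[
u(t,y):=\frac\kappa\xi(y\wedge c_+)^{1-\beta}\quad\text{for }t\le\delta,\qquad u(t,y):=\frac{f^\delta_t-\iota+\kappa\widehat y}{\xi\widehat y^{\,\beta}}\quad\text{for }t>\delta.
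\]
Then $(u,w)$ is a feedback. For almost every $t$, we have $\iota-\kappa y+\xi y^\beta u(t,y)=f^\delta_t$ for all $y\ge0$ with $|y-\vphi^\delta_t|\le c_-$. As in Step~1 of the proof of Theorem~\ref{thm:LDP}, the feedback selects $(\phi^\delta,\vphi^\delta)$, where $\phi^\delta$ is given by the first equation in~\eqref{eq:modellimit} with $(\vphi^\delta,v^\delta,w)$. Its cost is $\half(\norm{v^\delta}_2^2+\norm w_2^2)$. Lemma~\ref{lem:shift} now gives~\eqref{eq:dense}.

\emph{The case $y_0=\iota=0$.} Suppose that $\cc$ exists. The only path with $I<\infty$ and $\vphi\equiv0$ is the zero path, so $\{I_\cc\le N\}=\{0\}\cup\{I\le N-\cc\}$ is compact. The upper and lower bounds are proved in Appendix~\ref{app:boundary}.

If $\cc$ does not exist, there are two sequences along which $-\vt^2\log\mm$ has different limits $\cc_1,\cc_2\in[0,\infty]$. Along them the LDP holds with rate functions $I_{\cc_1}$ and $I_{\cc_2}$. These differ at the path given by $\vphi_t=t^\nu$ and $w=0$, where $I$ is finite. Rate functions are unique~\cite[Lemma~4.1.4]{DZ98}, so the full family satisfies no LDP.
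\end{proof}

In the rest of this section, $(X,Y)$ is any weak solution of the unscaled model. This is~\eqref{eq:model} with $\vt=1$, $\mu_\ep=\half$ and fixed parameters $(\overline y,\overline\iota,\overline\kappa)\in\bR_+^3$ in place of $(y_\ep,\iota_\ep,\kappa_\ep)$.

\subsection{Small-time rescaling}

\begin{corollary}\label{cor:small}
Let $\overline y>0$ and $(X^\ep_t,Y^\ep_t):=(\ep^{H-1/2}X_{\ep t},Y_{\ep t})$.
\begin{enumerate}
\item[\textbf{(L)}] $(X^\ep,Y^\ep)$ satisfies the LDP in $\cW^2$ with speed $\ep^{-2H}$ and rate function~\eqref{eq:explicit}, where $y_0=\overline y$ and $\iota=\kappa=\mu=0$.
\item[\textbf{(M)}] If $h_\ep\to\infty$ and $\ep^Hh_\ep\to0$, then $(X^\ep,Y^\ep-\overline y)/(\ep^Hh_\ep)$ satisfies the LDP in $\cW^2$ with speed $h_\ep^2$. The rate function is
\[
\Lambda(\phi,\vphi)=\half\int_0^T\bigg[\Big(\frac{\DD^\alpha\vphi(t)}{\xi\overline y^{\beta}}\Big)^2+\frac1{\rrho^2}\Big(\frac{\dot\phi_t}{\sqrt{\overline y}}-\frac{\rho\,\DD^\alpha\vphi(t)}{\xi\overline y^{\beta}}\Big)^2\bigg]\D t
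\]
on $\II^1(L^2)\times\II^\alpha(L^2)$, and infinity elsewhere.
\end{enumerate}
\end{corollary}

\begin{proof}
By Brownian scaling, the pair solves~\eqref{eq:model} with $\vt=\ep^H$ and $(y_\ep,\iota_\ep,\kappa_\ep,\mu_\ep)=(\overline y,\ep^\alpha\overline\iota,\ep^\alpha\overline\kappa,\ep^\alpha/2)$. Theorem~\ref{thm:boundary} gives \textbf{(L)}. The drift is locally $O(\ep^\alpha)=o(\ep^Hh_\ep)$, so Theorem~\ref{thm:MDP} with the constant path $(0,\overline y)$ gives \textbf{(M)}.
\end{proof}

\subsection{Tail rescaling}

\begin{corollary}\label{cor:tail}
Let $\overline y+\overline\iota>0$.
\begin{enumerate}
\item[\textbf{(L1)}] If $\beta=\half$, then $(\ep^2X,\ep^2Y)$ satisfies the LDP in $\cW^2$ with speed $\ep^{-2}$ and rate function~\eqref{eq:explicit}, where $y_0=\iota=0$, $\kappa=\overline\kappa$ and $\mu=\half$.
\item[\textbf{(L2)}] For every $\beta\in(0,1)$, $\ep^{1/(1-\beta)}Y$ satisfies the LDP in $\cW^1$ with speed $\ep^{-2}$. The rate function is $\inf\{\half\norm v_2^2:\vphi=\II^\alpha(-\overline\kappa\vphi+\xi\vphi^\beta v)\}$ for $\vphi\ge0$, and infinity elsewhere.
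\end{enumerate}
\end{corollary}

\begin{proof}
The process $Y^\ep:=\ep^{1/(1-\beta)}Y$ solves the second equation in~\eqref{eq:model} with $\vt=\ep$, $\kappa_\ep=\overline\kappa$ and $\mm=\ep^{1/(1-\beta)}(\overline y+\overline\iota)$. Thus $\cc=0$. Define $X^\ep$ by the first equation with $\mu_\ep=\half$. When $\beta=\half$ it equals $\ep^2X$, so Theorem~\ref{thm:boundary} gives \textbf{(L1)}. The same theorem and the contraction principle give \textbf{(L2)}.
\end{proof}

For $\beta=\half$, Corollaries~\ref{cor:small} and~\ref{cor:tail} establish unconditionally the pathwise principles for rough Heston that were formulated in~\cite[Section~4]{JP22}. Statement \textbf{(L2)} is the rough counterpart of the diffusion result in~\cite[Theorem~1.1]{CDD15}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Technical large deviations proofs}\label{app:LDP}

\subsection{Stochastic convolutions: Proof of Lemma~\ref{lem:noise}}
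We use Talagrand's comparison theorem~\cite[Theorem~2.4.12]{Tal14}, which reads as follows. Let $(\zeta_h)_{h\in\cH}$ be a centred Gaussian family on a countable set, with canonical distance $d$. If $(\zeta'_h)_{h\in\cH}$ satisfies
\begin{equation}\label{eq:subgauss}
\bP(|\zeta'_h-\zeta'_{h'}|>x)\le2\exp\Big(-\frac{x^2}{2d(h,h')^2}\Big)\qquad\text{for all }h,h'\in\cH,\ x>0,
\end{equation}
then $\bE\sup_{h,h'}|\zeta'_h-\zeta'_{h'}|\le L\,\bE\sup_h\zeta_h$, with $L$ universal.

For $h\in L^2$, take $\zeta_h:=\int_0^Th\D B$ and $\zeta'_h:=\int_0^Th\D M$. Then $d(h,h')=\norm{h-h'}_2$, and~\eqref{eq:subgauss} is the exponential martingale inequality. Let $D$ be the set of dyadic points of $\bT$. Apply the theorem to
\[
\cH:=\{k(t,\cdot)-k(s,\cdot):s,t\in D,\ |t-s|\le\delta\},
\]
which contains zero. This gives
\[
\bE\sup_{s,t\in D,\,|t-s|\le\delta}|V_t-V_s|\le L\,\bE\sup_{|t-s|\le\delta}|\widehat B_t-\widehat B_s|.
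\]
The right-hand side tends to zero with $\delta$, since $\widehat B$ is continuous and $\norm{\widehat B}_\bT$ is integrable by Fernique's theorem. So $V$ is almost surely uniformly continuous on $D$. It is also continuous in mean square, so its extension from $D$ is a version. The choice $\delta=T$ gives the bound on $\bE\norm V_\bT$, after doubling $L$.

For the fractional kernel, apply this bound on $[0,s]$ and use the $H$-self-similarity of $\widehat B$ to obtain the first estimate. Next, $\norm{k(t,\cdot)-k(s,\cdot)}_2\le C|t-s|^H$. By~\eqref{eq:subgauss}, for $x\ge1$, the probability that some dyadic increment of some generation $i$ exceeds $x2^{-iH'}$ in absolute value is at most
\[
\sum_{i\ge0}2^{i+1}\exp\big(-x^24^{i(H-H')}/C\big)\le C\E^{-x^2/C}.
\]
Outside this event, dyadic chaining gives $[V]_{H'}\le Cx$. This proves the second estimate.\qed

\subsection{Residual: Proof of Lemma~\ref{lem:residual}}
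Stochastic integrals are unchanged by an absolutely continuous change of measure. Let $\widetilde W:=W-\vt^{-1}\int_0^\cdot u_s\D s$ and $\tau:=\tau_R(X^\ep)$. For each $t$, on $\{t\le\tau\}$, the expression inside the residual is $\bQ$-almost surely equal to
\[
\vt\int_0^tK(t,s)\one_{\{s<\tau\}}\sigma_\ep(s,X^\ep_s)\D\widetilde W_s.
\]
By \textbf{A2}, $\one_{\{s<\tau\}}\sigma_\ep(s,X^\ep_s)$ is bounded by a constant depending only on $R$. Apply Lemma~\ref{lem:noise} to each entry of $K$. Both sides of the identity are then continuous in $t$, so it holds for all $t\le\tau$ at once, and the bound follows.\qed

\subsection{Compactness: Proof of Lemma~\ref{lem:compact}}
Let $\tau_j:=\tau_R(x^j)$ and $f^j:=\one_{[0,\tau_j)}\big(b_{\ep_j}(\cdot,x^j)+\sigma_{\ep_j}(\cdot,x^j)u^j\big)$. By \textbf{A2}, $(f^j)$ is bounded in $L^2$. Along a subsequence, $\tau_j\to\tau$, and $u^j\to v$ and $f^j\to f$ weakly. Put $\phi:=g+\KK f$. Since $\KK f^j\to\KK f$ uniformly,
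\[
\sup_{t\le\tau_j}|x^j_t-\phi_t|\longrightarrow0.
\]
In particular $x^j_t\to\phi_t$ for $t<\tau$ and $x^j_{\tau_j}\to\phi_\tau$, so $\phi$ is $E$-valued on $[0,\tau]$.

By \textbf{A2}, $\one_{[0,\tau_j)}(b_{\ep_j},\sigma_{\ep_j})(\cdot,x^j)$ converges boundedly and almost everywhere to $\one_{[0,\tau)}(b,\sigma)(\cdot,\phi)$. Hence $f=\one_{[0,\tau)}(b(\cdot,\phi)+\sigma(\cdot,\phi)v)$, and $\phi$ solves~\eqref{eq:limit} on $[0,\tau]$. Now \textbf{A3} gives $|\phi_\tau|\le R_N<R$. For large $j$ we therefore have $|x^j_{\tau_j}|<R$, which forces $\tau_j=T$.\qed

\subsection{Conditioning: Proof of Lemma~\ref{lem:cond}}
We follow the duality argument of~\cite{Leo12}. Let $z$ be bounded, predictable and zero on $[0,\tau]$. The stochastic exponential of $\int z\cdot\mathrm dW$ has conditional mean one given $\cF_\tau$, so its integral over $A\subset A'$ is at most $\bP(A')$. By Jensen's inequality,
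\begin{equation}\label{eq:DV}
\bE^\bQ\Big[\int_0^Tz_t\cdot\mathrm dW_t-\half\norm z_2^2\Big]\le\log\frac{\bP(A')}{\bP(A)}.
\end{equation}
All terms are integrable because $\bQ$ has a bounded density.

Take first $\tau=0$ and $A'=\Omega$. Optimising over the multiples of $z$ gives
\[
\Big|\bE^\bQ\int_0^Tz_t\cdot\mathrm dW_t\Big|^2\le-2\log\bP(A)\ \bE^\bQ\norm z_2^2.
\]
By the Riesz theorem there is a predictable $u\in L^2(\bQ\otimes\mathrm dt)$ such that
\[
\bE^\bQ\int_0^Tz_t\cdot\mathrm dW_t=\vt^{-1}\bE^\bQ\int_0^Tz_t\cdot u_t\D t
\]
for all bounded predictable $z$. Elementary integrands show that $W-\vt^{-1}\int_0^\cdot u_s\D s$ is a $\bQ$-martingale. It has the quadratic variation of $W$, so it is a Brownian motion by L\'evy's theorem. Finally, insert $z=\vt^{-1}u\one_{\{|u|\le j\}}\one_{(\tau,T]}$ in~\eqref{eq:DV} and let $j\uparrow\infty$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
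\section{Technical proofs at the boundary}\label{app:boundary}

We finish the proof of Theorem~\ref{thm:boundary}. Throughout, $y_0=\iota=0$, so that $\mm\to0$, and the limit $\cc$ exists. We write $(X,Y)$ for $(X^\ep,Y^\ep)$ and set
\[
k_1(t):=\int_0^tk(s)\D s,\qquad M_t:=\vt\xi\int_0^tY_s^\beta\D W_s,\qquad Z_t:=\int_0^t(\iota_\ep-\kappa_\ep Y_s)\D s+M_t.
\]
The stochastic Fubini theorem gives $\II^{1-\alpha}(Y-y_\ep)=Z$. Since $Y\ge0$ and $\kappa_\ep\ge0$, there is $C_0$ such that
\begin{equation}\label{eq:mass}
0\le\II^{1-\alpha}Y\le C_0\mm+M\qquad\text{on }\bT.
\end{equation}

\subsection{The upper bound}
We first show that, for every $\eta>0$,
\begin{equation}\label{eq:hit}
\limsup_{\ep\downarrow0}\vt^2\log\bP(\norm Y_\bT\ge\eta)\le-\cc.
\end{equation}
By~\eqref{eq:mass}, $M$ is bounded below and hence a supermartingale. Taking expectations in~\eqref{eq:mass} and applying $\II^\alpha$ gives $\bE\int_0^TY_t\D t\le C\mm$. The closed sets
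\[
F_j:=\Big\{(\phi,\vphi)\in\cW_E:\norm\vphi_\bT\ge\eta,\ \int_0^T\vphi_t\D t\le1/j\Big\}
\]
decrease to the empty set, so $\inf_{F_j}I\to\infty$ by compactness of the level sets. Markov's inequality gives $\bP(\norm Y_\bT\ge\eta)\le\bP((X,Y)\in F_j)+Cj\mm$. Now~\eqref{eq:hit} follows from Theorem~\ref{thm:bounds} on letting $j\uparrow\infty$.

Let $F$ be closed. If $0\in F$ there is nothing to prove. Otherwise $I=\infty$ on $F\cap\{\vphi\equiv0\}$, so the infimum of $I$ over $F\cap\{\norm\vphi_\bT\le\eta\}$ tends to infinity as $\eta\downarrow0$. By Theorem~\ref{thm:bounds}, it is therefore enough to treat $F\subset\{\norm\vphi_\bT\ge\eta\}$ with $\eta>0$. We may assume that $\ell:=\liminf-\vt^2\log\bP((X,Y)\in F)$ is finite, and reached along $\ep_j$. Then $\cc\le\ell$ by~\eqref{eq:hit}, and we must show that $\inf_FI\le\ell-\cc$.

By a diagonal argument, choose $\eta_j\in(0,\eta]$ tending to zero so slowly that~\eqref{eq:hit} holds along $\ep_j$ with $\eta_j$ in place of $\eta$. Let $\tau_j:=\inf\{t:Y_t\ge\eta_j\}\wedge T$. Apply Lemma~\ref{lem:cond} with $A=\{(X,Y)\in F\}$ and $A'=\{Y_{\tau_j}\ge\eta_j\}$. The conditioned measures $\bQ_j$ have $\bR^2$-valued controls $u^j$ with
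\[
\half\bE^{\bQ_j}\norm{u^j}_2^2\le\ell+o(1),\qquad\half\bE^{\bQ_j}\int_{\tau_j}^T|u^j_t|^2\D t\le\ell-\cc+o(1).
\]
Fix $\ell'>\ell-\cc$. For $N$ large enough, Markov's inequality shows that the event
\[
\Big\{u^j\in\cS_N,\ \half\int_{\tau_j}^T|u^j_t|^2\D t\le\ell'\Big\}
\]
has $\bQ_j$-probability bounded away from zero for large $j$. As in the proof of Theorem~\ref{thm:bounds}, we pick outcomes in this event along which $(X,Y)$ converges to some $(\phi,\vphi)\in F\cap\cG^0_u$ and $u^j\to u$ weakly.

Since $Y\le\eta_j\vee y_{\ep_j}$ on $[0,\tau_j]$, for each $\delta>0$ we have $\{\vphi>\delta\}\subset(\tau_j,T]$ when $j$ is large. Weak lower semicontinuity gives $\half\norm{u\one_{\{\vphi>\delta\}}}_2^2\le\ell'$. Letting $\delta\downarrow0$, we get $\half\norm{u\one_{\{\vphi>0\}}}_2^2\le\ell'$. The control has no effect on $\{\vphi=0\}$, so $I(\phi,\vphi)\le\ell'$. It remains to let $\ell'\downarrow\ell-\cc$.\qed

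\subsection{Leaving the boundary}
For the lower bound, we let $Y$ reach a polynomially small level without any control, and steer it from there. Fix $\delta\in(0,T/2)$, on which constants may now depend, and set
\[
r:=\vt^{2/(1-\beta)},\qquad\overline r:=r\vee y_\ep,\qquad\tau:=\inf\{t:Y_t\ge r\}\wedge\delta,\qquad\Omega_1:=\{Y_\tau\ge r\}.
\]
The effect of the past after time $\tau$ is carried by the curve
\[
G_t:=y_\ep+\int_0^{t\wedge\tau}k(t-s)\D Z_s,\qquad t\in\bT.
\]
We take its continuous version, given by Lemma~\ref{lem:noise}. It is $\cF_\tau$-measurable and equals $Y$ on $[0,\tau]$. Positivity of such curves goes back to the proof of~\cite[Theorem~3.6]{ALP19}. We give a direct argument which also bounds $G$ from above.

\begin{lemma}\label{lem:max}
Almost surely, $0\le G\le\overline r$ on $\bT$.
\end{lemma}

\begin{proof}
The bounds hold on $[0,\tau]$. If $\alpha=1$, then $G$ is constant afterwards. Let $\alpha<1$, and let $z$ be either $G$ or $\overline r-G$. We have $\II^{1-\alpha}(G-y_\ep)=Z_{\cdot\wedge\tau}$ and $0\le y_\ep\le\overline r$, so $\II^{1-\alpha}z$ is non-decreasing on $[\tau,T]$. On that interval $\II^{1-\alpha}(z\one_{[0,\tau]})$ is non-increasing, because $z\ge0$ on $[0,\tau]$ and $t^{-\alpha}$ decreases.

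Hence $\Phi:=\II^{1-\alpha}(z\one_{(\tau,T]})$, which vanishes on $[0,\tau]$, is non-negative and non-decreasing. The same is then true of $\II^\alpha\Phi(t)=\int_\tau^{t\vee\tau}z_s\D s$. As $z$ is continuous, $z\ge0$ on $[\tau,T]$.
\end{proof}

The next proof combines a tail bound on the integrated variance with control of the curve $G$. Huber~\cite[Lemma~5.1 and Proposition~6.3]{Hub26b} uses the same mechanism to bound the survival probability of a single immigrant in Markovian approximations.

\begin{lemma}\label{lem:ignite}
For small $\ep$, $\bP(\Omega_1)\ge\mm$.
\end{lemma}

\begin{proof}
If $y_\ep\ge r$, then $\bP(\Omega_1)=1$. Otherwise $Y\le r$ on $[0,\tau]$. Put $p:=\bP(\Omega_1)$ and $A:=\int_0^\tau Y_s\D s\le r\delta$. Since $r^{1-\beta}=\vt^2$, H\"older's inequality gives
\[
\langle M\rangle_\tau=\vt^2\xi^2\int_0^\tau Y_s^{2\beta}\D s\ge\xi^2\int_0^\tau Y_s^{1+\beta}\D s\ge\xi^2\delta^{-\beta}A^{1+\beta}.
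\]
Write $M$ as a time-changed Brownian motion. On $\{\langle M\rangle_\tau>x^2\}$, this Brownian motion stays above $-C_0\mm$ up to time $x^2$, by~\eqref{eq:mass}. The reflection principle gives $\bP(\langle M\rangle_\tau>x^2)\le C_0\mm/x$. Therefore
\[
\bE A\le C\mm\int_0^{r\delta}x^{-(1+\beta)/2}\D x\le C\mm\vt.
\]

Outside $\Omega_1$ we have $\tau=\delta$. The stochastic integral in $G_t$ has mean zero, so for some $c_\delta>0$,
\[
\bE\int_0^\delta G_t\D t=y_\ep\delta+\bE\int_0^\tau k_1(\delta-s)(\iota_\ep-\kappa_\ep Y_s)\D s\ge c_\delta\mm(1-p)-C\,\bE A.
\]
On the other hand, Lemma~\ref{lem:max} gives $\int_0^\delta G_t\D t\le A+r\delta\one_{\Omega_1}$. Combining these estimates,
\[
(r\delta+c_\delta\mm)\,p\ge(c_\delta-C\vt)\,\mm.
\]
The claim follows because $r$, $\mm$ and $\vt$ tend to zero.
\end{proof}

For $s\in[0,T-\tau]$ put $\Theta_s:=G_{\tau+s}+\iota_\ep k_1(s)$. By Lemma~\ref{lem:max},
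\begin{equation}\label{eq:Theta}
\iota_\ep k_1(s)\le\Theta_s\le\overline r+\iota_\ep k_1(s).
\end{equation}

\begin{lemma}\label{lem:good}
Let $\cc<\infty$. There are $c_*>0$ and, for small $\ep$, an event $\Omega_0\in\cF_\tau$ with $\bP(\Omega_0)\ge\mm/2$ on which
\[
\sup_{t\le\tau}|X_t|\le Cr^{1/4}\qquad\text{and}\qquad\Theta_s\ge\overline r/2\quad\text{for }0\le s\le s_*:=c_*\vt^{2/H'}.
\]
\end{lemma}

\begin{proof}
Let $V_t:=\int_0^{t\wedge\tau}k(t-s)\D M_s$, which is an $\cF_\tau$-measurable path. Since $Y<r$ on $[0,\tau)$, Lemma~\ref{lem:noise} gives, for $\lambda>0$,
\[
\bP\big([V]_{H'}>\lambda r^\beta\big)\le C\exp\big(-\lambda^2/(C\vt^2)\big).
\]
The martingale part of $X$ exceeds $r^{1/4}$ in absolute value before $\tau$ with probability at most $2\exp(-1/(2T\vt^2\sqrt r))$. We have $\mm\ge\exp(-(\cc+1)/\vt^2)$ for small $\ep$. For a large fixed $\lambda$, both probabilities are therefore at most $\mm/4$. Remove these two events from $\Omega_1$ to obtain $\Omega_0$. The bound on $\bP(\Omega_0)$ follows from Lemma~\ref{lem:ignite}, and the bound on $X$ is immediate.

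On $\Omega_0$ we have $\Theta_0=Y_\tau=\overline r$, and
\[
\Theta_s=y_\ep+\iota_\ep k_1(\tau+s)-\kappa_\ep\int_0^\tau k(\tau+s-t)Y_t\D t+V_{\tau+s}.
\]
Every term but the last is non-decreasing in $s$. So $\Theta_s\ge\overline r-\lambda r^\beta s^{H'}$, which is at least $\overline r/2$ when $s^{H'}\le\vt^2/(2\lambda)$.
\end{proof}

\subsection{The lower bound}
By Remark~\ref{rem:gronwall}, $I$ vanishes only at the zero path. Theorem~\ref{thm:bounds} then shows that $(X,Y)\to0$ in probability, which is the lower bound at that path.

It remains to treat $\cc<\infty$ and an open neighbourhood $O$ of a path $(\phi,\vphi)$ with $I(\phi,\vphi)<\infty$. Let $(v,w)$ be an optimal control, and take $f^\delta,\vphi^\delta,v^\delta$ from Lemma~\ref{lem:shift}. We work under $\bP_0:=\bP(\cdot\,|\Omega_0)$. Since $\Omega_0\in\cF_\tau$, the increments of $(W,W^\perp)$ after $\tau$ are still Brownian.

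\emph{Step 1: the control.} The target $\Psi_s:=\Theta_s+\vphi^\delta_s$ is $\cF_\tau$-measurable, continuous and strictly positive on $[0,T-\tau]$. Define
\begin{gather*}
\tau':=\inf\big\{t\ge\tau:|Y_t-\Psi_{t-\tau}|\ge\tfrac12\Psi_{t-\tau}\big\}\wedge T,\\
u_t:=\frac{f^\delta_{t-\tau}+\kappa_\ep Y_t}{\xi Y_t^\beta}\one_{\{\tau<t\le\tau'\}},\qquad u^\perp_t:=w_t\one_{\{t>\tau\}}.
\end{gather*}
By~\eqref{eq:Theta}, $\half\vphi^\delta_{t-\tau}\le Y_t\le C$ on $[\tau,\tau']$. Hence
\begin{equation}\label{eq:dom}
|u_{\tau+s}|\le C(1+|v^\delta_s|).
\end{equation}
We may therefore define $\bQ$ by the density~\eqref{eq:density} with respect to $\bP_0$, using the control $(u,u^\perp)$.

Put $\widetilde W:=W-\vt^{-1}\int_0^\cdot u_t\D t$. Under $\bQ$, the process
\[
\widetilde M_s:=\vt\xi\int_\tau^{(\tau+s)\wedge\tau'}Y_t^\beta\D\widetilde W_t
\]
is a martingale for $(\cF_{(\tau+s)\wedge T})_{s\ge0}$. The control was chosen so that~\eqref{eq:model} reads
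\begin{equation}\label{eq:track}
Y_{\tau+s}=\Psi_s+\widetilde V_s\quad\text{for }s\le\tau'-\tau,\qquad\text{where }\widetilde V_s:=\int_0^sk(s-t)\D\widetilde M_t.
\end{equation}

\emph{Step 2: the noise is small relative to the target.} We prove that
\begin{equation}\label{eq:relative}
\bE^\bQ\sup_{s\le T-\tau}\frac{|\widetilde V_s|}{\Psi_s}\le C\vt^{1/4}.
\end{equation}
For $s\ge\delta$ we have $\Psi_s\ge\delta^{1+\nu}$, and Lemma~\ref{lem:noise} bounds this part of the supremum by $C\vt$ in mean.

For $s\le\delta$ we have $\vphi^\delta_s=\delta s^\nu$. We compare $\Psi$ with the deterministic increasing function $U(s):=\overline r+\iota_\ep k_1(s)+\delta s^\nu$, and claim that
\begin{equation}\label{eq:compare}
\Psi_s\le U(s)\le C\vt^{-1/4}\Psi_s,\qquad s\le\delta.
\end{equation}
The first inequality follows from~\eqref{eq:Theta}. For the second there are three cases.
\begin{itemize}
\item If $y_\ep\ge r$, then $\tau=0$, $G\equiv\overline r$ and $\Psi_s=U(s)$.
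\item If $s\le s_*$, then~\eqref{eq:Theta} and Lemma~\ref{lem:good} give $U(s)\le3\Psi_s$.
\item If $y_\ep<r$ and $s>s_*$, then $U(s)-\Psi_s\le r\le r\Psi_s/(\delta s_*^\nu)$. By~\eqref{eq:nu},
\[
rs_*^{-\nu}=C\vt^{2/(1-\beta)-2\nu/H'}\le C\vt^{-1/4}.
\]
\end{itemize}

Let $s_i:=2^{-i}\delta$. On $[0,s_i]$ we have $\mathrm d\langle\widetilde M\rangle_s\le C\vt^2U(s_i)^{2\beta}\D s$, so Lemma~\ref{lem:noise} gives
\[
\bE^\bQ\sup_{s\le s_i}|\widetilde V_s|\le C\vt U(s_i)^\beta s_i^H.
\]
Also $U(s_i)\le CU(s_{i+1})$ and $U(s)\ge r^{1/4}(\delta s^\nu)^{3/4}$. Summing over the intervals $[s_{i+1},s_i]$, and using~\eqref{eq:compare} and $r^{(1-\beta)/4}=\vt^{1/2}$, we obtain
\[
\bE^\bQ\sup_{s\le\delta}\frac{|\widetilde V_s|}{\Psi_s}\le C\vt^{3/4}\sum_{i\ge0}s_i^HU(s_i)^{\beta-1}\le C\vt^{1/4}\sum_{i\ge0}s_i^{H-\frac34\nu(1-\beta)}.
\]
The last series converges by~\eqref{eq:nu}, which proves~\eqref{eq:relative}.

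\emph{Step 3: conclusion.} By~\eqref{eq:track} and~\eqref{eq:relative}, $\bQ(\tau'=T)\to1$. Moreover $\Theta\to0$ uniformly by~\eqref{eq:Theta}. Hence, in $\bQ$-probability,
\[
\sup_{s\le T-\tau}|Y_{\tau+s}-\vphi^\delta_s|\to0\qquad\text{and}\qquad\int_0^{T-\tau}|u_{\tau+s}-v^\delta_s|^2\D s\to0.
\]
The second limit follows from the first by dominated convergence, using~\eqref{eq:dom} and the positivity of $\vphi^\delta$ on $(0,T]$.

Recall that $\tau\le\delta$ and that $Y\le\overline r$ on $[0,\tau]$. By Lemma~\ref{lem:shift} and the continuity of translations in $L^2$ and in the uniform norm, there is a deterministic $\omega(\delta)$, tending to zero with $\delta$, such that
\begin{equation}\label{eq:close}
\lim_{\ep\downarrow0}\bQ\big(\norm{Y-\vphi}_\bT+\norm{u-v}_2+\norm{u^\perp-w}_2\le\omega(\delta)\big)=1.
\end{equation}
For $t\le\tau'$, the process $X_t$ equals
\[
X_{t\wedge\tau}+\int_{t\wedge\tau}^t\big(-\mu_\ep Y_s+\sqrt{Y_s}(\rho u_s+\rrho u^\perp_s)\big)\D s
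\]
plus a $\bQ$-martingale with bracket at most $C\vt^2$. The first term tends to zero uniformly by Lemma~\ref{lem:good}. Comparing with~\eqref{eq:modellimit} and using~\eqref{eq:close}, we find that $\bQ((X,Y)\in O)\to1$ for every sufficiently small $\delta$.

Finally, $\norm u_2$ is bounded uniformly in $\ep$ by~\eqref{eq:dom}, so~\eqref{eq:close} gives
\[
\limsup_{\ep\downarrow0}\vt^2\Ent(\bQ|\bP_0)\le\half\big(\norm v_2+\omega(\delta)\big)^2+\half\norm w_2^2.
\]
We have $\bP((X,Y)\in O)\ge\half\mm\,\bP_0((X,Y)\in O)$. Apply~\eqref{eq:entropy} to $\bP_0$, and let $\ep\downarrow0$ and then $\delta\downarrow0$. This yields
\[
\liminf_{\ep\downarrow0}\vt^2\log\bP\big((X,Y)\in O\big)\ge-\cc-I(\phi,\vphi),
\]
which completes the proof of Theorem~\ref{thm:boundary}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{99}

\bibitem{ALP19}
E.~Abi Jaber, M.~Larsson, and S.~Pulido.
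\newblock Affine Volterra processes.
\newblock {\em Annals of Applied Probability}, 29(5):3155--3200, 2019.

\bibitem{BC11}
P.~Baldi and L.~Caramellino.
\newblock General Freidlin--Wentzell large deviations and positive diffusions.
\newblock {\em Statistics and Probability Letters}, 81(8):1218--1229, 2011.

\bibitem{BD98}
M.~Bou\'e and P.~Dupuis.
\newblock A variational representation for certain functionals of Brownian motion.
\newblock {\em Annals of Probability}, 26(4):1641--1659, 1998.

\bibitem{BD19}
A.~Budhiraja and P.~Dupuis.
\newblock {\em Analysis and Approximation of Rare Events}.
\newblock Springer, 2019.

\bibitem{CF14}
A.~Chiarini and M.~Fischer.
\newblock On large deviations for small noise It\^o processes.
\newblock {\em Advances in Applied Probability}, 46(4):1126--1147, 2014.

\bibitem{CDD15}
G.~Conforti, S.~De~Marco, and J.-D. Deuschel.
\newblock On small-noise equations with degenerate limiting system arising from volatility models.
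\newblock In {\em Large Deviations and Asymptotic Methods in Finance}. Springer, 2015.

\bibitem{DZ98}
A.~Dembo and O.~Zeitouni.
\newblock {\em Large Deviations Techniques and Applications}.
\newblock Springer, second edition, 1998.

\bibitem{DRYZ04}
C.~Donati-Martin, A.~Rouault, M.~Yor, and M.~Zani.
\newblock Large deviations for squares of Bessel and Ornstein--Uhlenbeck processes.
\newblock {\em Probability Theory and Related Fields}, 129:261--289, 2004.

\bibitem{DE97}
P.~Dupuis and R.~S. Ellis.
\newblock {\em A Weak Convergence Approach to the Theory of Large Deviations}.
\newblock Wiley, 1997.

\bibitem{ER19}
O.~El~Euch and M.~Rosenbaum.
\newblock The characteristic function of rough Heston models.
\newblock {\em Mathematical Finance}, 29(1):3--38, 2019.

\bibitem{Fol85}
H.~F\"ollmer.
\newblock An entropy approach to the time reversal of diffusion processes.
\newblock In {\em Stochastic Differential Systems}, Lecture Notes in Control and Information Sciences 69, pages 156--163. Springer, 1985.

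\bibitem{FGS21}
M.~Forde, S.~Gerhold, and B.~Smith.
\newblock Small-time, large-time, and $H\to0$ asymptotics for the rough Heston model.
\newblock {\em Mathematical Finance}, 31(1):203--241, 2021.

\bibitem{FW84}
M.~I. Freidlin and A.~D. Wentzell.
\newblock {\em Random Perturbations of Dynamical Systems}.
\newblock Springer, 1984.

\bibitem{GJR18}
J.~Gatheral, T.~Jaisson, and M.~Rosenbaum.
\newblock Volatility is rough.
\newblock {\em Quantitative Finance}, 18(6):933--949, 2018.

\bibitem{Gul21}
A.~Gulisashvili.
\newblock Time-inhomogeneous Gaussian stochastic volatility models: large deviations and super roughness.
\newblock {\em Stochastic Processes and their Applications}, 139:37--79, 2021.

\bibitem{Hub26a}
F.~Huber.
\newblock Pathwise non-uniqueness of the rough CIR and the rough Heston model.
\newblock Preprint, arXiv:2612.01310, 2026.

\bibitem{Hub26b}
F.~Huber.
\newblock When does pathwise uniqueness fail for stochastic Volterra equations? A kernel criterion and the Mytnik--Salisbury threshold.
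\newblock Preprint, arXiv:2612.11270, 2026.

\bibitem{JP22}
A.~Jacquier and A.~Pannier.
\newblock Large and moderate deviations for stochastic Volterra systems.
\newblock {\em Stochastic Processes and their Applications}, 149:142--187, 2022. Numbering as in arXiv:2004.10571.

\bibitem{Leo12}
C.~L\'eonard.
\newblock Girsanov theory under a finite entropy condition.
\newblock In {\em S\'eminaire de Probabilit\'es XLIV}, Lecture Notes in Mathematics 2046, pages 429--465. Springer, 2012.

\bibitem{LWYZ17}
Y.~Li, R.~Wang, N.~Yao, and S.~Zhang.
\newblock A moderate deviation principle for stochastic Volterra equation.
\newblock {\em Statistics and Probability Letters}, 122, 2017.

\bibitem{LHG24}
S.~Liu, Y.~Hu, and H.~Gao.
\newblock Asymptotic behaviors for Volterra type McKean--Vlasov stochastic integral equations with small noise.
\newblock Preprint, arXiv:2410.05516, 2024.

\bibitem{MS15}
L.~Mytnik and T.~S. Salisbury.
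\newblock Uniqueness for Volterra-type stochastic integral equations.
\newblock Preprint, arXiv:1502.05513, 2015.

\bibitem{Neu26}
E.~Neuman.
\newblock Pathwise nonuniqueness in the rough Heston model.
\newblock Preprint, arXiv:2612.02277, 2026.

\bibitem{NR00}
D.~Nualart and C.~Rovira.
\newblock Large deviations for stochastic Volterra equations.
\newblock {\em Bernoulli}, 6(2):339--355, 2000.

\bibitem{Puh04}
A.~A. Puhalskii.
\newblock On some degenerate large deviation problems.
\newblock {\em Electronic Journal of Probability}, 9:862--886, 2004.

\bibitem{Tal14}
M.~Talagrand.
\newblock {\em Upper and Lower Bounds for Stochastic Processes}.
\newblock Springer, 2014.

\bibitem{XZ26}
J.~Xiong and J.~Zheng.
\newblock Pathwise nonuniqueness for fractional Volterra equations in the subcritical regime.
\newblock Preprint, arXiv:2612.05782, 2026.

\bibitem{Zhang08}
X.~Zhang.
\newblock Euler schemes and large deviations for stochastic Volterra equations with singular kernels.
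\newblock {\em Journal of Differential Equations}, 244:2226--2250, 2008.

\end{thebibliography}

\end{document}
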